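\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nm}{N}

\theoremstyle{plain}
\newtheorem{theoremAbs}{Theorem}
\newtheorem{propositionAbs}[theoremAbs]{Proposition}
\newtheorem{corollaryAbs}[theoremAbs]{Corollary}
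\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Hyperbolic lattices with prescribed trace ring]
{A short construction of hyperbolic lattices with prescribed trace ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mila proved that each ring $\Z[1/d]$, $d>1$, is the adjoint trace ring of a nonarithmetic lattice in $\PO(n,1)$, $n\geq 4$.
We give a short proof, using a quadratic form whose integral vectors of small positive norm define pairwise disjoint hyperplanes.
The argument extends to the rings of $S$-integers of all totally real fields.
\end{abstract}
\maketitle

Let $\Gamma$ be a lattice in $\PO(n,1)$, the isometry group of hyperbolic space $\Hy^n$.
Its \emph{adjoint trace ring} $A(\Gamma)$, introduced by Vinberg \cite{Vin71}, is the integral closure of
$\Z[\tr\Ad(\gamma) : \gamma\in\Gamma]$ in its field of fractions.
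If $\Gamma$ is arithmetic, this ring consists of algebraic integers.

Nonarithmetic lattices exist in all dimensions by the work of Gromov and Piatetski-Shapiro \cite{GPS}.
Further examples come from an idea of Agol \cite{Agol}, carried out in every dimension by Belolipetsky and Thomson \cite{BT} and by Bergeron, Haglund and Wise \cite{BHW}.
One chooses two hyperplanes, finds a finite cover of an arithmetic orbifold in which they become disjoint embedded hypersurfaces, cuts along these, and takes the double.
Mila \cite{Mila18} determined generators for the fundamental group of the double, and used them to realize every ring $\Z[1/d]$ as an adjoint trace ring.
The later constructions of lattices with nonintegral traces in \cite{Mila21,Douba} also go through these steps.

In this paper we fit the quadratic form to the desired ring, instead of fixing the form and looking for hyperplanes and a cover.
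The hyperplanes are then disjoint from the start, and the lattice can be defined directly by generators.
The geometric input is the following orbifold version of doubling.
Let $\calR$ be a locally finite family of pairwise disjoint hyperplanes in $\Hy^n$.
A \emph{chamber} is a connected component $C$ of the complement of their union.
A \emph{wall} of $C$ is a member of $\calR$ which no other member separates from $C$.

\begin{propositionAbs}\label{prop:mirror}
Suppose that $\calR$ is invariant under a lattice $\Lambda\subset\PO(n,1)$.
Let $C$ be a chamber and $\Lambda_C$ its stabilizer in $\Lambda$.
Then the group $\Gamma$ generated by $\Lambda_C$ and the reflections in the walls of $C$ is a lattice.
\end{propositionAbs}

We apply this to the form
\[
f=(d^6+d^3+1)(-x_0^2+x_1^2+\cdots+x_{n-1}^2)+x_n^2 ,
\]
its full group of integral isometries, and the hyperplanes orthogonal to \emph{all} the integral solutions of $f(v)=d^3$.
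The result is Mila's theorem \cite[Theorem 2]{Mila18}.

\begin{theoremAbs}\label{th:main}
Let $n\geq4$ and let $d>1$ be square-free.
Then $\PO(n,1)$ contains a nonarithmetic lattice $\Gamma_d$ with $A(\Gamma_d)=\Z[1/d]$.
Every finite-index subgroup of $\Gamma_d$ has the same adjoint trace ring.
\end{theoremAbs}

Like Mila's lattices, ours are nonuniform and can be taken torsion-free (Remark~\ref{rem:manifolds}).
Traces are unchanged by conjugation, so the last sentence of the theorem gives the following.

\begin{corollaryAbs}
Distinct values of $d$ give non-commensurable lattices $\Gamma_d$.
\end{corollaryAbs}

Apart from elementary hyperbolic geometry, the proof of Theorem~\ref{th:main} quotes one fact: the integral isometries of $f$ form a lattice.
It needs no separation lemma or congruence subgroup, no gluing or computation of a fundamental group, and no Zariski density.
Vinberg's theorem that $A(\Gamma)$ is a commensurability invariant is not used either.

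Several ingredients are adapted from earlier work.
The idea of obtaining denominators from a product of two rational reflections is Mila's.
Proposition~\ref{prop:mirror} belongs to the classical theory of reflection groups \cite{Vin67}, and we prove it by the usual ping-pong and nearest-point arguments.
Combining a reflection group with symmetries of its chamber, and finding a wall as a hyperplane nearest to a base point, are devices from \cite{Vin72}.
Separating hyperplanes by congruences between scalar products is also known \cite{MV,BT}; see \cite[\S3]{Mila18} for a short version over $\Q$.
What we add is a form which has the congruence built in and for which a nearest hyperplane is visible at once.

The same choice of form gives the extension to number fields proposed in \cite[\S4]{Mila18}.
Some examples over quadratic fields appear there and in \cite{Mila21}.

\begin{theoremAbs}\label{th:fields}
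Let $n\geq4$, let $k\subset\R$ be a totally real number field, and let $S$ be a nonempty finite set of nonzero prime ideals of $\calO_k$.
Then the ring $\calO_S$ of $S$-integers of $k$ is the adjoint trace ring of a nonarithmetic lattice in $\PO(n,1)$.
\end{theoremAbs}

Section~\ref{sec:one} fixes notation and proves Proposition~\ref{prop:mirror}.
Theorem~\ref{th:main} is proved in Section~\ref{sec:two}.
Section~\ref{sec:three}, on which the rest does not depend, contains the proof of Theorem~\ref{th:fields}.

\section{Background and reflections}\label{sec:one}

\subsection{Background}
Let $n\geq 4$, and let $f$ be a diagonal quadratic form of signature $(n,1)$ on $\R^{n+1}$, with bilinear form $\la\cdot,\cdot\ra$.
Denote the standard basis by $e_0,\dots,e_n$ and assume that $f(e_0)<0$.
We use the model
\[
\Hy^n=\{x\in\R^{n+1} : f(x)=-1,\ x_0>0\},
\]
and identify $\PO(n,1)$ with the group $\OO'_f(\R)$ of $f$-orthogonal matrices preserving it.
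For a subring $B\subset\R$, put $\OO'_f(B)=\OO'_f(\R)\cap\GL_{n+1}(B)$.

A vector $v$ with $f(v)>0$ defines a hyperplane $R_v=v^\perp\cap\Hy^n$.
The reflection in $R_v$ and the distance to $R_v$ are given by (see \cite[\S3.2]{Rat})
\begin{equation}\label{eq:basic}
\rho_v(x)=x-\frac{2\la x,v\ra}{f(v)}\,v,
\qquad
\sinh\dist(x,R_v)=\frac{|\la x,v\ra|}{\sqrt{f(v)}}.
\end{equation}
If distinct hyperplanes $R_u$ and $R_v$ meet at $x$, then $u$ and $v$ are independent vectors of the positive definite space $x^\perp$, and so
\begin{equation}\label{eq:CS}
0<f(u)f(v)-\la u,v\ra^2\leq f(u)f(v).
\end{equation}

Suppose that $f$ has coefficients in a totally real number field $k\subset\R$, and that $f^\sigma$ is positive definite for each embedding $\sigma\colon k\to\R$ other than the inclusion.
(For $k=\Q$ the last condition is empty.)
Then $\OO'_f(\calO_k)$ is a lattice, by the theorem of Borel and Harish-Chandra \cite{BHC}.

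More generally, a lattice is \emph{arithmetic} if some isomorphism $\PO(n,1)\cong G(\R)$ makes it commensurable with $G(k)\cap\GL_N(\calO_k)$.
Here $G\subset\GL_N$ is an adjoint algebraic group over a totally real field $k$, with $G^\sigma(\R)$ compact for all $\sigma$ other than the inclusion.

\subsection{Reflecting a chamber}

\begin{proof}[Proof of Proposition \ref{prop:mirror}]
Fix $o\in C$.
For a wall $R$, let $\rho_R$ be the reflection in $R$, and let $U_R$ be the open half-space bounded by $R$ which does not contain $C$.
Two distinct walls $R,R'$ cut $\Hy^n$ into three regions.
The chamber lies in the middle one, and the other two are $U_R$ and $U_{R'}$.
Hence $\rho_R$ maps both $C$ and $U_{R'}$ into $U_R$.

Since $\Lambda_C$ permutes the walls, every $\gamma\in\Gamma$ can be written as $\rho_{R_1}\cdots\rho_{R_j}\lambda$, with $\lambda\in\Lambda_C$ and consecutive walls distinct.
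If $j\geq1$, then $\gamma C\subset U_{R_1}$ by induction.
Thus
\begin{equation}\label{eq:precise}
\gamma C\cap C\neq\emptyset\quad\Longrightarrow\quad\gamma\in\Lambda_C .
\end{equation}
In particular, the neighborhood $\{h: ho\in C\}$ of the identity meets $\Gamma$ in the discrete group $\Lambda_C$.
So $\Gamma$ is discrete.

Each $\Gamma$-orbit therefore has a point $x$ nearest to $o$.
If $x\notin C$, the first member $R$ of $\calR$ met by the segment from $o$ to $x$ is a wall.
We cannot have $x\in U_R$, since $\rho_Rx$ would then be nearer to $o$; so $x\in R$.
As $\calR$ is countable, the image of $C$ in $\Gamma\bs\Hy^n$ has full measure.
By \eqref{eq:precise}, this image is $\Lambda_C\bs C$.
But \eqref{eq:precise} also holds for $\gamma\in\Lambda$, because $\Lambda$ permutes the chambers.
So $\Lambda_C\bs C$ embeds in $\Lambda\bs\Hy^n$ as well, and
\[
\vol(\Gamma\bs\Hy^n)=\vol(\Lambda_C\bs C)\leq\vol(\Lambda\bs\Hy^n)<\infty. \qedhere
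\]
\end{proof}

\section{Trace rings and examples over $\Q$}\label{sec:two}

\subsection{Adjoint traces}
We record three standard facts; compare \cite[\S\S1.2, 2.1]{Mila18}.

\begin{lemma}\label{lem:traces}
Let $g\in\OO'_f(\R)$.
\begin{enumerate}
\item If $g$ has entries in a ring $B$, then $\tr\Ad(g)\in B$.
\item If $g$ has eigenvalues $\mu,\mu^{-1},1,\dots,1$ and $t=\mu+\mu^{-1}$, then for $j\geq1$
\[
\tr\Ad(g^j)\in(n-1)P_j(t)+\Z,
\]
where $P_j\in\Z[X]$ is monic of degree $j$.
\item If $g$ lies in an arithmetic lattice, then $\tr\Ad(g)$ is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
Sending $u\wedge v$ to the map $x\mapsto\la v,x\ra u-\la u,x\ra v$ identifies $\bigwedge^2\R^{n+1}$ equivariantly with the Lie algebra of $\OO'_f(\R)$.
Hence $\tr\Ad(g)=\tr\bigwedge^2g$, which proves~(i).
In case (ii) this gives
\[
\tr\Ad(g^j)=(n-1)(\mu^j+\mu^{-j})+\tbinom{n-1}{2}+1,
\]
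and $\mu^j+\mu^{-j}=P_j(t)$, where $P_0=2$, $P_1=X$ and $P_{j+1}=XP_j-P_{j-1}$.
In case (iii), a positive power of $g$ corresponds to a matrix in $\GL_N(\calO_k)$.
Conjugation by this matrix preserves $\Mat_N(\calO_k)$.
So the eigenvalues of a power of $\Ad(g)$ are algebraic integers, and hence so are those of $\Ad(g)$.
\end{proof}

\subsection{The examples}\label{sec:examples}
Let $d>1$ be square-free.
Put
\[
b=d^3,\qquad a=b+1,\qquad m=a^2-b=b^2+b+1,
\]
and consider the form
\[
f=m(-x_0^2+x_1^2+\cdots+x_{n-1}^2)+x_n^2 .
\]
The family
\[
\calR=\{R_v : v\in\Z^{n+1},\ f(v)=b\}
\]
is invariant under the lattice $\Lambda=\OO'_f(\Z)$.
It contains $R_w$, where $w=e_0+ae_n$.
As base point we take $o=e_0/\sqrt m$.

\begin{lemma}\label{lem:disjoint}
If $u,v\in\Z^{n+1}$ satisfy $0<f(u),f(v)\leq b$, then $R_u$ and $R_v$ are equal or disjoint.
\end{lemma}

\begin{proof}
Modulo $m$ we have $f(u)f(v)\equiv u_n^2v_n^2\equiv\la u,v\ra^2$.
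Since $f(u)f(v)\leq b^2<m$, this rules out \eqref{eq:CS}.
\end{proof}

\begin{lemma}\label{lem:wall}
The family $\calR$ is locally finite, the point $o$ lies in a chamber $C$, and $R_w$ is a wall of $C$.
\end{lemma}

\begin{proof}
Let $v\in\Z^{n+1}$ with $f(v)=b$.
By \eqref{eq:basic},
\[
\sinh\dist(o,R_v)=|v_0|\sqrt{m/b}.
\]
For each value of $v_0$ there are only finitely many such $v$, so $\calR$ is locally finite.
If $v_0=0$, then $m>b$ forces $b=v_n^2$, whereas $d^3$ is not a square.
Thus $|v_0|\geq1=w_0$.
So no member of $\calR$ contains $o$, and none is nearer to $o$ than $R_w$.
In particular, none separates $R_w$ from $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Gamma_d$ be generated by $\Lambda_C$ and the reflections in the walls of $C$.
It is a lattice by Lemmas~\ref{lem:disjoint} and~\ref{lem:wall} and Proposition~\ref{prop:mirror}.
By \eqref{eq:basic} it lies in $\OO'_f(\Z[1/d])$, so its adjoint traces lie in $\Z[1/d]$ by Lemma~\ref{lem:traces}(i).

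The reflection $\rho_{e_n}$ changes the sign of $x_n$.
It belongs to $\Lambda$ and fixes $o$, so it belongs to $\Lambda_C$.
Hence $g=\rho_{e_n}\rho_w\in\Gamma_d$.
This element fixes $e_1,\dots,e_{n-1}$ and acts with determinant $1$ on the plane spanned by $e_0$ and $e_n$.
Since $\rho_w(e_0)=e_0+\frac{2m}{b}w$ and $\rho_w(e_n)=e_n-\frac{2a}{b}w$, its trace on that plane is
\begin{equation}\label{eq:t}
t=\Bigl(1+\frac{2m}{b}\Bigr)-\Bigl(1-\frac{2a^2}{b}\Bigr)=\frac{4a^2}{b}-2 .
\end{equation}

Let $p$ be a prime factor of $d$, with valuation $\nu_p$.
As $p^3\mid b$ and $p\nmid a$, we have $\nu_p(t)<0$.
Therefore $\nu_p(P_j(t))=j\,\nu_p(t)\to-\infty$.
By Lemma~\ref{lem:traces}(ii), $p$ divides the denominator of $\tr\Ad(g^j)$ for all large $j$.
Lemma~\ref{lem:traces}(iii) now shows that $\Gamma_d$ is nonarithmetic.

Finally, any finite-index subgroup of $\Gamma_d$ contains $g^j$ for arbitrarily large $j$.
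A subring of $\Q$ containing a reduced fraction $r/s$ contains $1/s$, by B\'ezout's identity.
So the ring generated by the adjoint traces of the subgroup contains $1/p$ for every $p\mid d$.
It therefore equals $\Z[1/d]$, which is integrally closed.
\end{proof}

\begin{remark}\label{rem:manifolds}
The hyperplane $R_{e_n}$ passes through $o$, so it lies in $C$ by Lemma~\ref{lem:disjoint}.
Hence $\Lambda_C$ contains the group $\OO'_q(\Z)$ of $q=-x_0^2+x_1^2+\cdots+x_{n-1}^2$, acting on the first $n$ coordinates.
This group has parabolic elements, so $\Gamma_d$ is nonuniform.
The kernel of reduction of $\Gamma_d$ modulo an odd prime not dividing $d$ is torsion-free, by Minkowski's lemma.
It defines a noncompact hyperbolic manifold of finite volume with adjoint trace ring $\Z[1/d]$.
\end{remark}

\begin{remark}
The lattices of \cite{Mila18} consist of rational isometries of the standard Lorentzian form.
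To arrange this here, replace $f$ by
\[
m(-x_0^2+x_1^2)+m^2(x_2^2+\cdots+x_{n-1}^2)+x_n^2,
\]
which is equivalent over $\Q$ to the standard form.
The proof of Theorem~\ref{th:main} is unchanged.
\end{remark}

\section{About number fields}\label{sec:three}
Over a number field we argue as in Section~\ref{sec:examples}, measuring the size of an integer by its norm $\Nm=\Nm_{k/\Q}$.

\begin{proof}[Proof of Theorem \ref{th:fields}]
By Theorem~\ref{th:main} we may assume that $k\neq\Q$.
Throughout, $\sigma$ ranges over the embeddings $k\to\R$ other than the inclusion.

Since the class group is finite, some element of $\calO_k$ has $S$ as its set of prime divisors.
Let $b$ be an even power of it, so large that $\nu_\frakp(b)>\nu_\frakp(4)$ for all $\frakp\in S$.
Then $b$ is totally positive and $1/b\in\calO_S$.
By Dirichlet's unit theorem there is a unit $\varepsilon>1$ with $|\varepsilon^\sigma|<1$ for all $\sigma$.
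Put $a=\varepsilon^i$ and $m=a^2-b$.
As $i\to\infty$ we have $m\to\infty$ and $m^\sigma\to-b^\sigma$.
We can thus fix $i$ such that
\[
m>0,\qquad -m^\sigma>b^\sigma/2\ \text{ for all }\sigma,\qquad |\Nm(m)|>\Nm(b)^2 .
\]
The form
\[
f=-mx_0^2+m^2(x_1^2+\cdots+x_{n-1}^2)+x_n^2
\]
has signature $(n,1)$ and every $f^\sigma$ is positive definite.
So $\Lambda=\OO'_f(\calO_k)$ is a lattice.
Let $o=e_0/\sqrt m$ and $w=e_0+ae_n$, so that $f(w)=b$, and put $\calR=\{R_v : v\in\Lambda w\}$.

\emph{Disjointness.}
Let $u,v\in\Lambda w\cup\{e_n\}$, and suppose that $R_u$ and $R_v$ are distinct and meet.
As in Lemma~\ref{lem:disjoint}, $m$ divides $\delta=f(u)f(v)-\la u,v\ra^2$.
The inequalities \eqref{eq:CS} hold, and so do their conjugates, because each $f^\sigma$ is positive definite.
Hence $|\Nm(m)|\leq\Nm(\delta)\leq\Nm(b)^2$, a contradiction.

\emph{A wall.}
Let $v\in\Lambda w$.
Again $\sinh\dist(o,R_v)=|v_0|\sqrt{m/b}$.
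The equation $f(v)=b$ bounds every $v^\sigma$, and it bounds $v$ in terms of $|v_0|$.
So $\calR$ is locally finite.

If $v_0=0$, then $R_v$ meets $R_{e_n}$ at $o$, and so $v=v_ne_n$ by the previous step.
The coordinates of $v$ generate the unit ideal, as those of $w$ do.
Then $b=v_n^2$ would be a unit, which it is not.
Thus $v_0\neq0$.

Now $-m^\sigma(v_0^\sigma)^2\leq b^\sigma$ gives $0<(v_0^\sigma)^2<2$.
If $|v_0|<1$, all conjugates of the nonzero algebraic integer $v_0^2-1$ would lie in $(-1,1)$, which is impossible.
So $|v_0|\geq1=w_0$.
As in Lemma~\ref{lem:wall}, the point $o$ lies in a chamber $C$ having $R_w$ as a wall.

\emph{Traces.}
Proposition~\ref{prop:mirror} yields a lattice $\Gamma\subset\OO'_f(\calO_S)$ containing $g=\rho_{e_n}\rho_w$.
By Lemma~\ref{lem:traces}(i), $A(\Gamma)\subset\calO_S$.
The computation \eqref{eq:t} still gives $t=4a^2/b-2$.
We have $t>2>t^\sigma$ for all $\sigma$, so $\Q(t)=k$.
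By Lemma~\ref{lem:traces}(ii) with $j=1$, the field of fractions of $A(\Gamma)$ is therefore $k$.
For $\frakp\in S$ we have $\nu_\frakp(t)<0$, whence $\nu_\frakp(\tr\Ad(g^j))<0$ for large $j$.
Thus $\Gamma$ is nonarithmetic, and $A(\Gamma)$ lies in the valuation ring of a prime $\frakp$ exactly when $\frakp\notin S$.
An integrally closed domain is the intersection of the valuation rings of its fraction field which contain it.
Hence $A(\Gamma)=\calO_S$.
\end{proof}

\end{document}
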